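\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\fd}{Fr\'echet distance\xspace}
\newcommand{\klc}{$(k,\ell)$-\textsc{Center}\xspace}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\mypar}[1]{\medskip\noindent{\sffamily\bfseries #1.}}

\title{The approximation threshold of $(k,\ell)$-center clustering for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(k,\ell)$-center problem one is given polygonal curves in $\R^d$ and looks for $k$ center curves, each with at most $\ell$ vertices, that minimize the largest \fd from an input curve to its nearest center. Buchin et al.\ (SODA 2019) proved hardness of approximation for factors between $1.5$ and $2.598$, and gave algorithms with factors $3$ and $6$, depending on the dimension and on whether the distance is discrete or continuous. We show that the approximation threshold is exactly $3$, in every dimension and for both distances. Every factor below $3$ is $\NP$-hard already for a single center on the real line, and it stays out of reach if the center may use any constant multiple of $\ell$ vertices. When $k$ is part of the input, every factor below $3$ is $\NP$-hard for a constant $\ell$. For the minimum enclosing ball, where $\ell=\infty$, the threshold is exactly $2$. On the algorithmic side, we give a polynomial-time approximation scheme for minimum-error curve simplification under the continuous \fd that uses no additional vertices, even if $d$ is part of the input. This lowers the clustering factor for $d\ge3$ from $6$ to $3+\eps$.
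\end{abstract}

\section{Introduction}

Center-based clustering summarizes a data set by a few representatives. In the $k$-\textsc{Center} problem, a summary is judged by the largest distance from a data item to its nearest representative. In general metric spaces its approximability has long been settled: a greedy algorithm achieves the factor $2$, and every smaller factor is $\NP$-hard~\cite{Gon85,HN79}. For time series and trajectories, a natural distance is the \fd~\cite{AG95}, in its continuous form $d_F$ or its discrete form $d_{DF}$. Here one also wants the representatives to have few vertices, so that they do not reproduce the noise in the data. In this paper we determine the approximation threshold of the resulting problem.

An instance of \klc consists of a set $\mathcal G$ of $n$ polygonal curves in $\R^d$, each with at most $m$ vertices, and of positive integers $k$ and $\ell$. The \emph{radius} of a set $\mathcal C$ of curves is
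\[
\max_{\gamma\in\mathcal G}\ \min_{c\in\mathcal C}\ \operatorname{dist}(\gamma,c),
\]
where $\operatorname{dist}$ is $d_F$ or $d_{DF}$. The task is to minimize the radius over all sets of at most $k$ curves with at most $\ell$ vertices each.

Driemel, Krivo\v{s}ija and Sohler~\cite{DKS16} introduced the problem. They gave an approximation scheme for $d=1$ and constant $k$ and $\ell$, and excluded factors below $2$ when $k$ is part of the input. Our starting point is the paper of Buchin, Driemel, Gudmundsson, Horton, Kostitsyna, L\"offler and Struijs~\cite{BDG+19}, who showed that the problem is hard to approximate even for $k=1$ and gave constant-factor algorithms. Their bounds are listed in Tables~\ref{tab:hard} and~\ref{tab:alg}. Later work includes an approximation scheme for the discrete distance with constant $k$ and $\ell$~\cite{BDS20}, and an exact algorithm for the continuous distance with $k=1$ and $\ell=2$~\cite{BRR26}.

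Buchin, Conradi, Deryckere, Hagedoorn and Rehs~\cite{BCD+25} have announced a tight lower bound for \klc in a conference abstract. Only its opening was available to us, so we cannot say which dimensions and distances it covers, and it is not entered in Table~\ref{tab:hard}. Priority for the lower bound of $3$ belongs to them in the cases they treat. Our proofs do not use that work.

\mypar{Our results}
We prove that the threshold is $3$ for every $d\ge1$, every $k\ge1$ and both distances. This requires progress on both sides.

For the lower bound, one construction on the real line with $k=1$ covers all cases (Theorem~\ref{thm:hard}). It also excludes bicriteria algorithms: unless $\PP=\NP$, allowing $\beta\ell$ vertices per center does not help to beat the factor $3$, for any constant $\beta$. The same method shows that the minimum enclosing ball of one-dimensional curves is hard to approximate within any factor below $2$ (Theorem~\ref{thm:meb}). Returning an arbitrary input curve is therefore optimal for that problem. A separate reduction gives the lower bound $3$ for a constant $\ell$ when $k$ is part of the input (Theorem~\ref{thm:const}).

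For the upper bound, the missing case was the continuous distance with $d\ge3$. The obstacle there is the simplification of a single curve. We give a $(1+\eps)$-approximation of the simplification error that respects the vertex budget exactly (Theorem~\ref{thm:simp}), and obtain a $(3+\eps)$-approximation for \klc (Theorem~\ref{thm:alg}). The running time is polynomial in the bit length of the input, but not strongly polynomial. We do not decide whether the factor $3$ itself is attained in this case.

\begin{table}[t]
\centering
\caption{Lower bounds. Every factor smaller than the stated one is $\NP$-hard. The last column holds for both distances and is optimal. See the text concerning~\cite{BCD+25}.}
\label{tab:hard}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
 & Earlier, discrete & Earlier, continuous & This paper\\
\hline
$k=1$, $d=1$ & $2$ \cite{BDG+19} & $1.5$ \cite{BDG+19} & $3$ (Theorem~\ref{thm:hard})\\
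$k=1$, $d\ge2$ & $2.598$ \cite{BDG+19} & $2.25$ \cite{BDG+19} & $3$ (Theorem~\ref{thm:hard})\\
\hline
$k=1$, $\ell=\infty$, $d=1$ & \multicolumn{2}{c|}{exact problem $\NP$-hard \cite{BDG+19}} & $2$ (Theorem~\ref{thm:meb})\\
\hline
$\ell$ constant, $d=1$ & \multicolumn{2}{c|}{$2$ \cite{DKS16}} & $3$ (Theorem~\ref{thm:const})\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\centering
\caption{Factors achieved in polynomial time when $k$ and $\ell$ are part of the input.}
\label{tab:alg}
\smallskip
\begin{tabular}{|l|c|c|}
\hline
 & Buchin et al.~\cite{BDG+19} & This paper\\
\hline
Discrete & $3$ & --\\
Continuous, $d\le2$ & $3$ & --\\
Continuous, $d\ge3$ & $6$ & $3+\eps$ (Theorem~\ref{thm:alg})\\
\hline
\end{tabular}
\end{table}

Sections~\ref{sec:sketchalg} and~\ref{sec:sketchhard} explain the ideas and state the main theorems. Section~\ref{sec:hard} proves the lower bound. Sections~\ref{sec:meb} and~\ref{sec:const} treat $\ell=\infty$ and constant $\ell$. The algorithms are analyzed in Section~\ref{sec:alg}.

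\section{Preliminaries}\label{sec:prelim}

A \emph{curve} is a nonempty vertex sequence $\gamma=\seq{v_1,\dots,v_m}$ in $\R^d$, and $|\gamma|=m$ is its \emph{complexity}. Vertices may repeat. We write $XY$ for the concatenation of two sequences and $X^q$ for $q$ copies of $X$. We also view $\gamma$ as a continuous map on $[0,1]$ that traverses the edges $\overline{v_iv_{i+1}}$ in order. Algorithms receive and return rational coordinates.

The continuous \fd is $d_F(\gamma,c)=\inf_f\max_\tau\|\gamma(f(\tau))-c(\tau)\|$, where $f$ ranges over the increasing homeomorphisms of $[0,1]$ and the norm is Euclidean. If $d_F(\gamma,c)<r$, we can thus reparameterize $\gamma$ so that $\|\gamma(\tau)-c(\tau)\|<r$ for all $\tau$. We call this \emph{aligning} $\gamma$ with $c$. For the discrete \fd, one walks through both vertex sequences from start to end, advancing in one or both of them in each step. Then $d_{DF}$ is the minimum, over all such walks, of the largest distance between the two current vertices.

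We use the following standard facts; see~\cite{AG95} for the continuous distance.
\begin{itemize}
\item[(F1)] Both distances satisfy the triangle inequality and can be computed in polynomial time. Moreover, $d_F\le d_{DF}$.
\item[(F2)] $d_{DF}(XY,X'Y')\le\max\{d_{DF}(X,X'),d_{DF}(Y,Y')\}$.
\item[(F3)] $d_F(\seq{q_0,\dots,q_g},\overline{ww'})\le r$ if and only if there are points $z_0=w,z_1,\dots,z_g=w'$ in this order on the segment, possibly coinciding, with $\|z_i-q_i\|\le r$ for all $i$.
\end{itemize}

\mypar{Supersequences}
The \textsc{Shortest Common Supersequence} problem (SCS) asks for a shortest string that contains every string of a given set $S$ as a subsequence. Deciding whether there is one of length at most $t$ is $\NP$-hard over a binary alphabet~\cite{RU81}. If the alphabet is part of the input, then no polynomial-time algorithm approximates SCS within a constant factor unless $\PP=\NP$~\cite{JL95}. We may assume that $1\le t\le\sum_{s\in S}|s|$.

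\mypar{Simplification}
Let $\delta_\ell(\gamma)=\inf\{d_F(\gamma,\sigma):|\sigma|\le\ell\}$, where the vertices of $\sigma$ may lie anywhere in $\R^d$. An \emph{$\alpha$-approximate $\ell$-simplification} of $\gamma$ is a curve $\sigma$ with $|\sigma|\le\ell$ and $d_F(\gamma,\sigma)\le\alpha\,\delta_\ell(\gamma)$.

In the plane, Guibas et al.~\cite{GHMS93} minimize the number of vertices for a given error. In any dimension, Agarwal et al.~\cite[Theorem~4.1]{AHMW05} show that, for $\ell\ge2$, one can cut $\gamma$ at vertices into at most $\ell-1$ subcurves, each within distance $4\delta_\ell(\gamma)$ of the segment joining its endpoints. This factor $4$ is the source of the factor $6$ in Table~\ref{tab:alg}. Later polynomial-time algorithms approach the optimal error but exceed the vertex budget, by a factor $2$ in the work of van de Kerkhof et al.~\cite{KKL+19} and by any fixed factor larger than $1$ in the work of Cheng and Huang~\cite{CH23,CH24}. The algorithms in~\cite{CH23,CH24} that keep the budget take time exponential in $\ell$.

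\section{Sketch of the Algorithm}\label{sec:sketchalg}

Buchin et al.~\cite{BDG+19} showed that Gonzalez' algorithm, run with $\alpha$-approximate $\ell$-simplifications as centers, has approximation factor $\alpha+2$. It therefore suffices to achieve $\alpha=1+\eps$. As in~\cite{II88,KKL+19}, we search for a shortest path in a graph of candidate vertices. The difficulty is to find a small candidate set that forces no additional vertices.

Write a vertex of an optimal simplification as $p+u$, where $p$ is the matched point of $\gamma$ and the \emph{offset} $u$ has length at most the error $\delta$. The point $p$ may lie deep inside an edge that is exponentially longer than $\delta$, so a uniform grid is too large. However, $p$ can be moved along its edge by an $\eps$-fraction of its distance to the nearer endpoint. Up to an error of $O(\eps\delta)$, this only lengthens or shortens the two incident edges of the simplification. An exponential grid on each edge is therefore enough.

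In fixed dimension the offsets can be rounded to a grid. In unbounded dimension we first project them, window by window, to subspaces spanned by few input vertices. Averaging over all shifts of the windows repairs the damage at the window boundaries. We obtain the following results, in which $b$ denotes the bit length of the input and $0<\eps\le1$.

\begin{theorem}\label{thm:simp}
A $(1+\eps)$-approximate $\ell$-simplification of a curve with $m$ vertices in $\R^d$ can be computed in time $(m/\eps)^{O(1/\eps^4)}\,b^{O(1)}$, where $d$ and $\ell$ are part of the input. For fixed $d$, it can be computed in time polynomial in $b$ and $1/\eps$.
\end{theorem}

\begin{theorem}\label{thm:alg}
A $(3+\eps)$-approximation to \klc under the continuous \fd can be computed within the time bounds of Theorem~\ref{thm:simp}, where $k$ is also part of the input.
\end{theorem}

\section{Sketch of the Hardness Reduction}\label{sec:sketchhard}

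We keep the framework of~\cite{BDG+19}. Each string of an SCS instance becomes a curve in which \emph{letter gadgets} alternate with \emph{buffer gadgets}. A center of radius $1$ spells out a common supersequence, and the buffers absorb the letters of the center that a string does not use. We also take from~\cite{BDG+19} the use of long oscillations to make letters expensive.

On the line, a center of radius close to $3$ is forced to follow an oscillation only if the oscillation has height close to $6$. A buffer in~\cite{BDG+19} is covered by a single center vertex, so it lies in $[-1,1]$, and the letters lie in $[-3,3]$. This range has room for just one oscillation of height $6$, which does not suffice to tell letters apart.

We remove the restriction on the range by \emph{nesting} the buffers. Tall features of the center are absorbed by features of the input that are one unit lower. Unused copies of those are absorbed by still lower features of the center, and so on, until a single vertex suffices. Each level costs a polynomial factor in size, so any constant range is affordable.

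With the extra room, all letters share a common frame that has one slot for each symbol of the alphabet. A letter is encoded by the slot that contains a long oscillation. The frames and nested buffers of the center do not depend on the length of the oscillations, so their cost can be made negligible.

\begin{theorem}\label{thm:hard}
Fix $d\ge1$, $k\ge1$, and either the discrete or the continuous \fd.
\begin{enumerate}
\item[(i)] It is $\NP$-hard to distinguish instances of \klc with optimal radius at most $1$ from instances with optimal radius at least $3$.
\item[(ii)] Let $\rho<3$ and $\beta\ge1$ be constants. Unless $\PP=\NP$, no polynomial-time algorithm computes $k$ curves of complexity at most $\beta\ell$ whose radius is at most $\rho$ times the optimal radius of the \klc instance.
\end{enumerate}
\end{theorem}

\section{Hardness of Approximation in 1D}\label{sec:hard}

In all reductions we construct good centers under $d_{DF}$ and decode centers under $d_F$. By (F1), each result then holds for both distances.

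\subsection{Nested Buffers}\label{sec:buffers}

A \emph{gadget system of depth $h\ge2$} over an alphabet $\Sigma$ consists of curves $Y_0=\seq0,Y_1,\dots,Y_h$ and of curves $C_x$ and $G_x$ for $x\in\Sigma$, such that
\begin{equation}\label{eq:system}
d_{DF}(Y_{j-1},Y_j)\le1,\qquad d_{DF}(Y_h,C_x)\le1,\qquad d_{DF}(C_x,G_x)\le1
\end{equation}
for all $1\le j\le h$ and $x\in\Sigma$. The curves $G_x$ are the letters of the input, the curves $C_x$ are the letters of the center, and $Y_h$ is a wildcard that can absorb any $C_x$.

Given $t\ge1$, put $Z_{-1}=Z_0=\seq0$. For $1\le j\le h$ and $0\le q\le t$, define
\[
Z_j(q)=(Z_{j-2}\,Y_j)^q\,Z_{j-2},\qquad Z_j=Z_j(t).
\]
Since $|Z_j|=(t+1)|Z_{j-2}|+t|Y_j|$, these curves have size polynomial in $t$ and $\max_j|Y_j|$ when $h$ is constant. The next lemma says that the single curve $Z_{j-1}$ can absorb any number of copies of $Y_j$ up to $t$.

\begin{lemma}\label{lem:nested}
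For all $1\le j\le h$ and $0\le q\le t$, we have $d_{DF}(Z_j(q),Z_{j-1})\le1$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$, all vertices of $Z_1(q)$ are within distance $1$ of $0$. For $j\ge2$, write
\[
Z_j(q)=(Z_{j-2}\,Y_j)^q\;Z_{j-2},\qquad
Z_{j-1}=(Z_{j-3}\,Y_{j-1})^q\;Z_{j-1}(t-q),
\]
and compare the factors in order. We have $d_{DF}(Z_{j-2},Z_{j-3})\le1$, trivially if $j=2$ and by induction otherwise. We have $d_{DF}(Y_j,Y_{j-1})\le1$ by~\eqref{eq:system}. For the last factors, $d_{DF}(Z_{j-2},Z_{j-1}(t-q))\le1$ by induction. The claim follows from (F2).
\end{proof}

For a string $s=x_1\cdots x_p$, define an input curve and a center curve by
\[
\gamma(s)=Z_h\,G_{x_1}\,Z_h\cdots G_{x_p}\,Z_h,\qquad
c(s)=Z_{h-1}\,C_{x_1}\,Z_{h-1}\cdots C_{x_p}\,Z_{h-1}.
\]
For the empty string these curves are $Z_h$ and $Z_{h-1}$.

\begin{lemma}\label{lem:complete}
If $s$ is a possibly empty subsequence of $s^*$ and $|s^*|\le t$, then $d_{DF}(\gamma(s),c(s^*))\le1$.
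\end{lemma}

\begin{proof}
First let $s$ be empty and $s^*=y_1\cdots y_q$. Then
\[
\gamma(s)=(Z_{h-2}\,Y_h)^q\;Z_h(t-q),\qquad
c(s^*)=(Z_{h-1}\,C_{y_1})\cdots(Z_{h-1}\,C_{y_q})\;Z_{h-1}.
\]
Corresponding factors are within distance $1$ by Lemma~\ref{lem:nested} and~\eqref{eq:system}, so (F2) applies.

For $s=x_1\cdots x_p$, write $s^*=s_0x_1s_1\cdots x_ps_p$ with possibly empty strings $s_i$. Then
\[
c(s^*)=c(s_0)\,C_{x_1}\,c(s_1)\cdots C_{x_p}\,c(s_p).
\]
Each $c(s_i)$ is within distance $1$ of $Z_h$ by the first case, and each $C_{x_i}$ is within distance $1$ of $G_{x_i}$. Apply (F2) again.
\end{proof}

\subsection{The Reduction}

Let $(S,t)$ be an SCS instance over $\Sigma=\{1,\dots,\mu\}$. For an integer $N\ge2$ chosen below, define
\[
g_0=\seq0,\qquad g_i=\seq{i,-i}^N\quad(i=1,2,3).
\]
Then $d_{DF}(g_{i-1},g_i)\le1$. The \emph{frame} with slots $i_1,\dots,i_\mu\in\{0,1,2,3\}$ is
\[
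F(i_1,\dots,i_\mu)=\seq{12}\;g_{i_1}\,\seq{-12}\;g_{i_2}\,\seq{-12}\cdots g_{i_\mu}\,\seq{-12}.
\]
We use the following gadget system of depth $13$.
\begin{itemize}
\item For $1\le j\le12$, let $Y_j=\seq j\,\seq{0,-j}^\mu$. In particular, $Y_{12}=F(0,\dots,0)$.
\item Let $Y_{13}=F(1,\dots,1)$.
\item Let $C_x$ be the frame with $i_x=2$ and all other slots $0$.
\item Let $G_x$ be the frame with $i_x=3$ and all other slots $0$.
\end{itemize}
Condition~\eqref{eq:system} follows from (F2).

The curve $Z_{12}$ does not depend on $N$. We may therefore set
\[
K=(t+1)|Z_{12}|+2t\mu,\qquad N=K+t+1,\qquad \ell=2tN+K.
\]
Since $2N>K+2t+2$, this choice gives
\begin{equation}\label{eq:budget}
\ell<(t+1)(2N-2).
\end{equation}
The input curves are $\mathcal G=\{\gamma(s):s\in S\}$. They have integer vertices in $[-12,12]$ and can be constructed in polynomial time.

\subsection{The Proof}

\begin{lemma}\label{lem:yes}
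If $S$ has a common supersequence of length at most $t$, then some curve of complexity at most $\ell$ is within discrete \fd $1$ of every curve in $\mathcal G$.
\end{lemma}

\begin{proof}
Take $c(s^*)$ for such a supersequence $s^*$ and apply Lemma~\ref{lem:complete}. Since $|C_x|=2N+2\mu$, we have $|c(s^*)|\le(t+1)|Z_{12}|+t(2N+2\mu)=\ell$.
\end{proof}

For the converse, we read the current slot off the center itself. Let $c$ be a curve in $\R$ and let $\tau\in[0,1]$. Let $\tau_0$ be the last parameter in $[0,\tau]$ with $c(\tau_0)\ge9$, or $0$ if there is none. Let $\nu$ be the largest number for which there are parameters
\[
\tau_0\le a_1<b_1<\dots<a_\nu<b_\nu\le\tau
\quad\text{with}\quad c(a_i)\le-9\ \text{ and }\ c(b_i)\ge-3\ \text{ for all } i.
\]
The \emph{label} of $\tau$ is $\nu+1$. It depends on $c$ only, and not on any alignment.

\begin{lemma}\label{lem:label}
Suppose that $|\gamma(s)(\tau)-c(\tau)|<3$ for all $\tau$. Consider a copy of $G_x$ in $\gamma(s)$, and let $I$ be the open parameter interval between the first and the last vertex of its factor $g_3$. Then every parameter in $I$ has label $x$, and $I$ contains at least $2N-2$ vertices of $c$.
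\end{lemma}

\begin{proof}
Write $\gamma=\gamma(s)$ and let $\tau\in I$. At the first vertex of the gadget we have $\gamma=12$ and hence $c>9$. So $\tau_0$ lies within the gadget. As $c(\tau_0)\ge9$, we have $\gamma(\tau_0)>6$, which places $\tau_0$ on the first edge of the gadget.

On $[\tau_0,\tau]$, the curve $\gamma$ therefore visits exactly $x-1$ vertices at $-12$, each followed by a vertex at $0$ or $3$. We have $c<-9$ at the former and $c>-3$ at the latter, so $\nu\ge x-1$. Conversely, $c(a_i)\le-9$ and $c(b_i)\ge-3$ imply $\gamma(a_i)<-6<\gamma(b_i)$. On $[\tau_0,\tau]$, the curve $\gamma$ crosses the level $-6$ upwards exactly $x-1$ times. Hence $\nu\le x-1$, and the label is $x$.

At the $2N$ vertices of $g_3$, the curve $c$ is alternately positive and negative. So $I$ meets $2N-1$ edges of $c$ that are, in order, alternately strictly decreasing and strictly increasing. These edges are distinct, and thus $I$ contains at least $2N-2$ vertices.
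\end{proof}

\begin{lemma}\label{lem:no}
Given a curve $c$ in $\R$ with $d_F(c,\gamma)<3$ for all $\gamma\in\mathcal G$, one can compute in polynomial time a common supersequence of $S$ of length at most $|c|/(2N-2)$.
\end{lemma}

\begin{proof}
Compute the labels of the vertices of $c$ by scanning the curve, and split the vertex sequence into maximal runs of equal label. For a run of length $L$ with label $x\in\Sigma$, output $\lfloor L/(2N-2)\rfloor$ copies of $x$. The resulting string $s^*$ has length at most $|c|/(2N-2)$.

Let $s\in S$ and align $\gamma(s)$ with $c$. By Lemma~\ref{lem:label}, each letter $x$ of $s$ gives a group of $2N-2$ consecutive vertices of $c$ with label $x$. These groups are disjoint and appear in the order of the letters. A run that contains $q$ of the groups contributes at least $q$ copies of its label. Hence $s$ is a subsequence of $s^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
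First let $k=d=1$. If $(S,t)$ is a true instance, then the optimal radius is at most $1$ by Lemma~\ref{lem:yes}. If the optimal radius is less than $3$, then Lemma~\ref{lem:no} and~\eqref{eq:budget} give a common supersequence of length less than $t+1$. This proves~(i).

For~(ii), suppose that such an algorithm exists. Run it on the instances for all $t=1,\dots,\sum_{s\in S}|s|$, decode each output as in Lemma~\ref{lem:no}, and return the shortest decoded string that is a common supersequence. When $t$ is the optimal length $t^*$, the output has radius at most $\rho<3$. It is decoded to a common supersequence of length at most
\[
\frac{\beta\ell}{2N-2}<\beta(t^*+1)\le2\beta t^*.
\]
This is a constant-factor approximation for SCS, so $\PP=\NP$ by~\cite{JL95}.

For general $k$ and $d$, place $\mathcal G$ on the first coordinate axis and add $k-1$ single-vertex curves at $100,200,\dots,100(k-1)$. A center of radius at most $1$ for $\mathcal G$ extends to $k$ centers of radius at most $1$. Conversely, in a solution of radius less than $3$, each added curve needs a center that serves no other curve. One center therefore serves all of $\mathcal G$. Projecting it to the axis increases neither its complexity nor its distance to any curve of $\mathcal G$, and the arguments above apply.
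\end{proof}

\section{Extension to the Minimum Enclosing Ball Problem}\label{sec:meb}

We now let $\ell=\infty$. The problem is $\NP$-hard by~\cite{BDG+19}, where additional input curves limit the number of letters in the center. That construction uses only odd coordinates, so for the discrete distance a gap of $2$ can be obtained from it by rounding. This rounding is not available for the continuous distance. Nested buffers give the gap for both distances, with a single buffer as the additional curve.

Let $(S,t)$ be an SCS instance over $\{A,B\}$. We use the gadget system of depth $6$ with
\begin{gather*}
Y_6=\seq{-6,2,-2,6},\\
C_A=\seq{-7,3,-3,7},\qquad G_A=\seq{-8,4,-4,8},\\
C_B=\seq{-7,1,-1,7},\qquad G_B=\seq{-8,0,0,8}.
\end{gather*}
For $1\le j\le5$, the curve $Y_j$ arises from $Y_6$ by moving each vertex to the nearest point of $[-j,j]$. Condition~\eqref{eq:system} holds. With the notation of Section~\ref{sec:buffers}, the input is
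\[
\mathcal G'=\{\gamma(s):s\in S\}\cup\{Z_6\}.
\]

\begin{lemma}\label{lem:meb}
If a curve $c$ in $\R$ satisfies $d_F(c,\gamma)<2$ for all $\gamma\in\mathcal G'$, then $S$ has a common supersequence of length at most $t$.
\end{lemma}

\begin{proof}
A \emph{rise} is a parameter interval $[a,b]$ with $c(a)=-6$, $c(b)=6$ and $|c|<6$ on $(a,b)$. Distinct rises are disjoint. Label a rise $A$ if it contains parameters $\tau<\tau'$ with $c(\tau)-c(\tau')\ge4$, and label it $B$ otherwise. Let $s^*$ be the sequence of labels of the rises.

Align $Z_6=(Z_4Y_6)^tZ_4$ with $c$. During each rise, $Z_6$ moves from below $-4$ to above $4$. Since $Z_4$ lies in $[-4,4]$, the curve $Z_6$ enters $(4,\infty)$ exactly $t$ times. Hence $|s^*|\le t$.

Now let $s\in S$ and align $\gamma(s)$ with $c$. It suffices to show that the parameter interval of each letter gadget $G_x$ contains a rise with label $x$. On this interval, $c$ starts below $-6$ and ends above $6$, so there is at least one rise.

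The curve $G_B$ is non-decreasing. On its interval, $c(\tau)-c(\tau')<4$ for all $\tau<\tau'$, so the rise has label $B$.

For $G_A$, let $\tau_1<\tau_2<\tau_3<\tau_4$ be the parameters of its vertices. We have $c<6$ on $[\tau_1,\tau_3]$ and $c>-6$ on $[\tau_2,\tau_4]$. Let $a$ be the last parameter in $[\tau_1,\tau_2]$ with $c(a)=-6$, and let $b$ be the first parameter in $[\tau_3,\tau_4]$ with $c(b)=6$. Then $[a,b]$ is a rise containing $\tau_2$ and $\tau_3$. As $c(\tau_2)>2$ and $c(\tau_3)<-2$, its label is $A$.
\end{proof}

Conversely, a common supersequence of length at most $t$ gives a center of radius at most $1$ by Lemma~\ref{lem:complete}, because $Z_6$ is the input curve of the empty string. We pass to general $k$ and $d$ as in the proof of Theorem~\ref{thm:hard}. This proves the next theorem, which matches the factor $2$ of Gonzalez' algorithm~\cite{Gon85}.

\begin{theorem}\label{thm:meb}
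Fix $d\ge1$, $k\ge1$, and either the discrete or the continuous \fd. For $k$ centers of unbounded complexity, it is $\NP$-hard to distinguish optimal radius at most $1$ from optimal radius at least $2$.
\end{theorem}

\section{Extension to Centers of Constant Complexity}\label{sec:const}

In this section $k$ is part of the input and $\ell$ is fixed. We reduce from \textsc{Vertex Cover} on subdivided planar graphs, as Feder and Greene~\cite{FG88} did for points. We have not tried to minimize the value of $\ell$.

\textsc{Vertex Cover} is $\NP$-hard on planar graphs of maximum degree $3$~\cite{GJ77}. Such a graph can be drawn in polynomial time on an integer grid of polynomial size, with its edges as internally disjoint grid paths~\cite{TT89}. Subdivide each edge twice at every interior grid point of its path. Each double subdivision increases the size of a minimum vertex cover by exactly one. It is thus $\NP$-hard to decide whether the resulting graph $H$ has a vertex cover of size at most $k$.

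Each vertex $v$ of $H$ has a position $(x_v,y_v)\in\mathbb Z^2$. At most two vertices share a position, and the positions of adjacent vertices differ by at most $1$ in each coordinate. Color each vertex by its position modulo $8$, together with one bit that separates vertices at the same position. Number the colors $1,\dots,q$, where $q=128$. Translate the drawing so that $x_v\le0$ and $y_v\ge20(q+1)$ for all $v$.

For each edge $e$ of $H$, choose an endpoint $u$ and define
\[
\gamma_e=\seq{x_u}\,\seq{20+a_1,\,20-a_1}\cdots\seq{20q+a_q,\,20q-a_q}\,\seq{y_u},
\]
where $a_i=1$ if $e$ has an endpoint of color $i$, and $a_i=3$ otherwise. These are the input curves. Let $\ell=2q+1=257$.

\begin{lemma}\label{lem:vcyes}
For every vertex $v$ of $H$ there is a curve $c_v$ of complexity $\ell$ with $d_{DF}(c_v,\gamma_e)\le1$ for all edges $e$ incident to $v$.
\end{lemma}

\begin{proof}
Start at $x_v$. For $i=1,\dots,q$, append $\seq{20i}$ if $i$ is the color of $v$, and append $\seq{20i+2,20i-2}$ otherwise. End at $y_v$. The distance bound follows from (F2).
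\end{proof}

\begin{lemma}\label{lem:vcno}
Let $c$ be a curve in $\R$ with $|c|\le\ell$. Then all edges $e$ with $d_F(c,\gamma_e)<3$ have a common endpoint.
\end{lemma}

\begin{proof}
Let $E$ be the set of these edges, and assume that it is nonempty. Then $c$ starts below $3$ and ends above $20q+17$. Since $\gamma_e(\tau)-\gamma_e(\tau')\le6$ for all $\tau<\tau'$, we also have $c(\tau)-c(\tau')<12$ for all $\tau<\tau'$.

Suppose that for every color $i$ some $e\in E$ has $a_i=3$. Then, for every $i$, the curve $c$ passes from above $20i$ to below $20i$, so it has a strictly decreasing edge that contains the value $20i$. Two of these $q$ edges can neither coincide nor share a vertex, since $c$ would then descend by at least $20$. Each has length less than $12$, so none contains the first or the last vertex of $c$. Hence $|c|\ge2q+2$, a contradiction.

So there is a color $i$ such that every $e\in E$ has an endpoint of color $i$. For $e,e'\in E$, the first vertices of $\gamma_e$ and $\gamma_{e'}$ are integers at distance less than $6$, and so are the last vertices. The positions of the endpoints of color $i$ therefore differ by at most $5+2=7$ in each coordinate. By the definition of the colors, these endpoints are the same vertex.
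\end{proof}

By Lemma~\ref{lem:vcyes}, a vertex cover of size at most $k$ gives a clustering of radius at most $1$. By Lemma~\ref{lem:vcno}, a clustering of radius less than $3$ gives such a vertex cover. Higher dimensions follow by projection.

\begin{theorem}\label{thm:const}
Fix $d\ge1$, $\ell=257$, and either the discrete or the continuous \fd. If $k$ is part of the input, it is $\NP$-hard to distinguish instances of \klc with optimal radius at most $1$ from instances with optimal radius at least $3$.
\end{theorem}

\section{Clustering Algorithms}\label{sec:alg}

We first prove Theorem~\ref{thm:simp}. Fix a curve $\gamma=\seq{v_1,\dots,v_m}$ and an integer $\ell$ with $2\le\ell<m$. Put $T=\lceil9/\eps\rceil$ and $\eta=1/T$. A point of $\gamma$ is always understood together with its position along $\gamma$, and $\gamma[p,q]$ is the subcurve from $p$ to $q$.

A \emph{cover of width $r$} consists of points $p_1,\dots,p_\ell$ in this order along $\gamma$, possibly coinciding, and of offsets $u_1,\dots,u_\ell\in\R^d$. We require that $p_1$ is the start of $\gamma$, that $p_\ell$ is its end, and that the points $w_j=p_j+u_j$ satisfy
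\[
d_F\bigl(\gamma[p_j,p_{j+1}],\overline{w_jw_{j+1}}\bigr)\le r\qquad(1\le j<\ell).
\]
In a cover of width $r$, we have $\|u_j\|\le r$ and $d_F(\gamma,\seq{w_1,\dots,w_\ell})\le r$. Conversely, a cover of width $\delta$ exists whenever $\delta>\delta_\ell(\gamma)$. To see this, align $\gamma$ with an $\ell$-vertex curve at distance less than $\delta$, and let the $p_j$ be the points matched to its vertices.

Given a cover, we assign each $p_j$ to an edge $\overline{v_{e(j)}v_{e(j)+1}}$ on which it lies, with $e(j)$ non-decreasing. Then
\[
\gamma[p_j,p_{j+1}]=\seq{p_j,v_{e(j)+1},\dots,v_{e(j+1)},p_{j+1}}.
\]

\subsection{Discretizing the Edges}

Let $\delta>0$. On an edge of $\gamma$ of length $L$, mark the points at distance $(1+\eta)^{-i}L$ from either endpoint, for $i=0,1,\dots$, up to and including the first $i$ for which this distance is at most $\eta\delta$. We call the marked points \emph{anchors}. They include both endpoints of the edge. If a point $p$ of the edge has distance $x$ from the nearer endpoint, then its nearest anchor $p'$ on the edge satisfies
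\begin{equation}\label{eq:anchor}
\|p'-p\|\le\eta\max\{\delta,x\}.
\end{equation}
Indeed, for $x\le\eta\delta$ the endpoint is close enough. Otherwise one of the marked distances lies in $[x/(1+\eta),x]$.

\begin{lemma}\label{lem:anchors}
If there is a cover of width $\delta$, then there is a cover of width $(1+2\eta)\delta$ in which every $p_j$ is an anchor.
\end{lemma}

\begin{proof}
Replace each $p_j$ by the nearest anchor $p'_j$ on its edge, breaking ties towards the start of the edge. This preserves the order of the points and fixes $p_1$ and $p_\ell$. Keep the offsets, and put $w'_j=p'_j+u_j$. Then $\|w'_j-p'_j\|\le\delta$ for all $j$.

Fix $j<\ell$. If $e(j)=e(j+1)$, then $\gamma[p'_j,p'_{j+1}]$ is a segment, and its distance to $\overline{w'_jw'_{j+1}}$ is at most $\delta$. Otherwise let $f=e(j)+1$ and $g=e(j+1)$. By (F3), there are $0\le\lambda_f\le\dots\le\lambda_g\le1$ such that the points $z_i=w_j+\lambda_i(w_{j+1}-w_j)$ satisfy $\|z_i-v_i\|\le\delta$.

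We claim that there is a number $\alpha$ with $|\alpha|\le\eta$ such that the point
\[
\tilde w_j=w_j+\alpha(z_f-w_j)
\]
is within distance $2\eta\delta$ of $w'_j$. If $\|p'_j-p_j\|\le\eta\delta$, take $\alpha=0$. Otherwise~\eqref{eq:anchor} gives $\|p'_j-p_j\|\le\eta\|v_f-p_j\|$, because $v_f$ is an endpoint of the edge of $p_j$. So $p'_j-p_j=\alpha(v_f-p_j)$ for some $\alpha$ with $|\alpha|\le\eta$. For this $\alpha$,
\[
w'_j-\tilde w_j=\alpha(v_f-p_j)-\alpha(z_f-w_j)=\alpha\bigl((v_f-z_f)+u_j\bigr),
\]
which has norm at most $2\eta\delta$. This proves the claim. By symmetry, there is an $\alpha'$ with $|\alpha'|\le\eta$ such that $\tilde w_{j+1}=w_{j+1}+\alpha'(z_g-w_{j+1})$ is within distance $2\eta\delta$ of $w'_{j+1}$.

In the parameterization $\lambda\mapsto w_j+\lambda(w_{j+1}-w_j)$, the point $\tilde w_j$ has parameter $\alpha\lambda_f\le\lambda_f$, and $\tilde w_{j+1}$ has parameter $1-\alpha'(1-\lambda_g)\ge\lambda_g$. Hence $z_f,\dots,z_g$ lie in this order on $\overline{\tilde w_j\tilde w_{j+1}}$. Let $z'_f,\dots,z'_g$ be the points of $\overline{w'_jw'_{j+1}}$ with the same barycentric coordinates. They are in order, and $\|z'_i-z_i\|\le2\eta\delta$. Thus $\|z'_i-v_i\|\le(1+2\eta)\delta$, and (F3) completes the proof.
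\end{proof}

\subsection{Reducing the Dimension of the Offsets}

The next lemma is needed only when $d$ is part of the input. Its greedy step is in the spirit of core-set constructions~\cite{BHI02}. The windows are those of the shifting technique~\cite{HM85}, although we average the shifted solutions instead of selecting one.

\begin{lemma}\label{lem:offsets}
For every cover of width $r$ there is a cover of width $(1+3\eta)r$ with the same points $p_j$, in which each offset has norm at most $r$ and lies in the linear span of at most $20T^4$ vertices of $\gamma$.
\end{lemma}

\begin{proof}
Scale so that $r=1$. For each $j<\ell$, (F3) gives non-decreasing numbers $\lambda_i\in[0,1]$, for $e(j)<i\le e(j+1)$, such that
\begin{equation}\label{eq:constraint}
\|(1-\lambda_i)u_j+\lambda_iu_{j+1}-y_i\|\le1,
\quad\text{where}\quad y_i=v_i-(1-\lambda_i)p_j-\lambda_ip_{j+1}.
\end{equation}
In particular, $\|y_i\|\le2$. Each $y_i$ lies in the span of at most five vertices of $\gamma$. We keep the numbers $\lambda_i$ and change only the offsets.

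A \emph{window} is a set $J$ of at most $T$ consecutive indices from $\{1,\dots,\ell\}$. For a window $J$ we build a subspace $V_J$, with orthogonal projection $\Pi_J$, starting from $V_J=\{0\}$. As long as there are $j\in J$ and $i$ with
\[
|(u_j-\Pi_Ju_j)\cdot y_i|>\eta,
\]
replace $V_J$ by the span of $V_J$ and $y_i$. The component of $u_j$ along the new unit direction $(y_i-\Pi_Jy_i)/\|y_i-\Pi_Jy_i\|$ has absolute value greater than $\eta/2$. So each step increases $\sum_{j\in J}\|\Pi_Ju_j\|^2$ by more than $\eta^2/4$. This sum never exceeds $T$, and the process stops after at most $4T^3$ steps.

Suppose that $j,j+1\in J$ and $e(j)<i\le e(j+1)$, and put $x=(1-\lambda_i)u_j+\lambda_iu_{j+1}$. Once the process has stopped, we have $|(x-\Pi_Jx)\cdot y_i|\le\eta$. Together with $\|\Pi_Jx\|\le\|x\|$, this gives
\begin{equation}\label{eq:project}
\|\Pi_Jx-y_i\|^2\le\|x-y_i\|^2+2(x-\Pi_Jx)\cdot y_i\le1+2\eta\le(1+\eta)^2.
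\end{equation}

For each shift $a\in\{0,\dots,T-1\}$, partition $\{1,\dots,\ell\}$ into windows by cutting between $j$ and $j+1$ whenever $j\equiv a\pmod T$. Let $u_j^a=\Pi_Ju_j$, where $J$ is the window containing $j$, and put
\[
\bar u_j=\frac1T\sum_{a=0}^{T-1}u_j^a.
\]
Then $\|\bar u_j\|\le1$. Moreover, $\bar u_j$ lies in the span of at most $4T^4$ of the vectors $y_i$, and hence in the span of at most $20T^4$ vertices.

Consider the left-hand side of~\eqref{eq:constraint} with $u^a$ in place of $u$. For $T-1$ of the shifts, $j$ and $j+1$ share a window, and it is at most $1+\eta$ by~\eqref{eq:project}. For the remaining shift it is at most $1+\|y_i\|\le3$. By convexity of the norm,
\[
\|(1-\lambda_i)\bar u_j+\lambda_i\bar u_{j+1}-y_i\|\le1+\eta+\frac2T=1+3\eta.
\]
By (F3), the offsets $\bar u_j$ give a cover of width $1+3\eta$.
\end{proof}

\subsection{Computing an $\ell$-Simplification}

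For a given rational $\delta>0$ we define a finite set $U$ of candidate offsets.
\begin{itemize}
\item If $d$ is fixed, let $U$ consist of the points of norm at most $3\delta$ in the grid of side length $\eta\delta/d$. Then $|U|=O(\eta^{-d})$.
\item If $d$ is part of the input, let $D=20T^4$. For each set of at most $D$ vertices of $\gamma$, compute a rational orthogonal basis of their span. Scale the basis vectors by powers of two so that their lengths lie in $[\eta\delta/(2D),\eta\delta/D]$. Add to $U$ all their integer combinations with coefficients of absolute value at most $4DT$. Then $|U|=(m/\eps)^{O(1/\eps^4)}$.
\end{itemize}
In the first case, every vector of norm at most $2\delta$ is within distance $\eta\delta$ of $U$. In the second case, this holds for every such vector that lies in the span of at most $D$ vertices.

Build a directed graph whose nodes are the pairs $(p,u)$ of an anchor $p$ and an offset $u\in U$. There is an arc from $(p,u)$ to $(p',u')$ if $p'$ does not precede $p$ along $\gamma$ and
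\[
d_F\bigl(\gamma[p,p'],\seq{p+u,\,p'+u'}\bigr)\le(1+7\eta)\delta.
\]
By breadth-first search, look for a path with at most $\ell$ nodes whose first anchor is the start of $\gamma$ and whose last anchor is its end. If there is one, return the curve formed by its points $p+u$.

\begin{lemma}\label{lem:decide}
Any curve returned by this procedure has at most $\ell$ vertices and is within distance $(1+7\eta)\delta$ of $\gamma$. If $\delta>\delta_\ell(\gamma)$, then the procedure returns a curve.
\end{lemma}

\begin{proof}
The first statement follows by joining the matchings of the arcs. For the second, start with a cover of width $\delta$ and apply Lemma~\ref{lem:anchors}. If $d$ is part of the input, apply Lemma~\ref{lem:offsets} as well. The offsets now have norm at most $(1+2\eta)\delta\le2\delta$. Round each of them to a nearest element of $U$. This moves every $w_j$ by at most $\eta\delta$, so the resulting cover has width at most
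\[
(1+3\eta)(1+2\eta)\delta+\eta\delta\le(1+7\eta)\delta,
\]
where we use $\eta\le1/9$. This cover is a walk with $\ell$ nodes in the graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simp}]
For $\ell=1$ the task is to approximate the smallest ball enclosing the vertices, which is done in~\cite{BHI02}. Let $\ell\ge2$. Scale $\gamma$ to have integer coordinates, and let $\Delta\ge2$ be an integer upper bound on its diameter with $\log\Delta=b^{O(1)}$. Repeatedly delete an inner vertex that lies on the segment between its two neighbors. This does not change any \fd to $\gamma$. If at most $\ell$ vertices remain, return them.

Otherwise, we claim that $\delta_\ell(\gamma)\ge1/(8\Delta)$. By the theorem of Agarwal et al.\ quoted in Section~\ref{sec:prelim}, there are indices $f$ and $g\ge f+2$ such that $\seq{v_f,\dots,v_g}$ is within distance $4\delta_\ell(\gamma)$ of $\overline{v_fv_g}$. We bound this distance from below.
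\begin{itemize}
\item If $v_f=v_g$, it is at least $\|v_{f+1}-v_f\|\ge1$.
\item If $v_f\ne v_g$ and some $v_i$ between them lies off the line through them, it is at least $1/\Delta$. This is because the parallelogram spanned by $v_i-v_f$ and $v_g-v_f$ has a positive integer as its squared area.
\item In the remaining case, all these vertices lie on the line. Since no vertex can be deleted, some edge points backwards. That edge has length at least $1$, so the distance is at least $1/2$.
\end{itemize}
The claim follows. Clearly also $\delta_\ell(\gamma)\le\Delta$.

Run the procedure with $\delta=(1+\eta)^i/(8\Delta)$ for $i=0,1,\dots$ until it returns a curve. By Lemma~\ref{lem:decide}, this happens for some $\delta\le(1+\eta)\delta_\ell(\gamma)$. The error of the returned curve is at most
\[
(1+7\eta)(1+\eta)\,\delta_\ell(\gamma)\le(1+9\eta)\,\delta_\ell(\gamma)\le(1+\eps)\,\delta_\ell(\gamma).
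\]
There are $O(T\log\Delta)$ rounds, each with $O(mT\log(T\Delta))$ anchors. Anchors and offsets are rational, with bit length polynomial in $b$ and $T$, and each arc can be tested in polynomial time. The bounds on $|U|$ give the stated running times.
\end{proof}

\subsection{From Simplification to Clustering}

The last step is the adaptation of Gonzalez' algorithm due to Buchin et al.~\cite{BDG+19}. We include its short analysis for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose any $\gamma_1\in\mathcal G$. For $i=1,\dots,k$, compute a $(1+\eps)$-approximate $\ell$-simplification $c_i$ of $\gamma_i$ by Theorem~\ref{thm:simp}, and let $\gamma_{i+1}$ be an input curve farthest from $\{c_1,\dots,c_i\}$. Return $c_1,\dots,c_k$. We may assume that $k\le n$, so the running time is as claimed.

Let $r$ be the radius of this solution and $r^*$ the optimal radius. By the choice of $\gamma_j$, we have $d_F(c_i,\gamma_j)\ge r$ for all $1\le i<j\le k+1$. For some such pair, $\gamma_i$ and $\gamma_j$ are within distance $r^*$ of the same optimal center. That center has at most $\ell$ vertices, so $\delta_\ell(\gamma_i)\le r^*$. Therefore
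\[
r\le d_F(c_i,\gamma_i)+d_F(\gamma_i,\gamma_j)\le(1+\eps)r^*+2r^*.\qedhere
\]
\end{proof}

Theorems~\ref{thm:alg} and~\ref{thm:hard}, together with the $3$-approximation of~\cite{BDG+19} for the discrete distance, determine the threshold.

\begin{corollary}
Assume that $\PP\ne\NP$, and let $\ell$ be part of the input. For every $d\ge1$ and $k\ge1$, and for both the discrete and the continuous \fd, the infimum of the factors within which \klc can be approximated in polynomial time is exactly $3$.
\end{corollary}

\begin{thebibliography}{99}
\small

\bibitem{AHMW05}
P.~K. Agarwal, S.~Har-Peled, N.~H. Mustafa, and Y.~Wang.
Near-linear time approximation algorithms for curve simplification.
\emph{Algorithmica}, 42:203--219, 2005.

\bibitem{AG95}
H.~Alt and M.~Godau.
Computing the Fr\'echet distance between two polygonal curves.
\emph{Int. J. Comput. Geom. Appl.}, 5:75--91, 1995.

\bibitem{BHI02}
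M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk.
Approximate clustering via core-sets.
In \emph{Proc. STOC}, 2002.

\bibitem{BRR26}
S.~Bhattacharya, S.~Rasheed, and S.~Roy.
Polynomial-time algorithm for exact $(1,2)$-center problem under continuous Fr\'echet distance.
arXiv:2609.39292, 2026.

\bibitem{BCD+25}
K.~Buchin, J.~Conradi, L.~Deryckere, M.~Hagedoorn, and C.~Rehs.
Tight lower bound for approximating $(k,\ell)$-center clustering under the Fr\'echet distance.
In \emph{XXI Spanish Meeting on Computational Geometry}, Santander, 2025.

\bibitem{BDG+19}
K.~Buchin, A.~Driemel, J.~Gudmundsson, M.~Horton, I.~Kostitsyna, M.~L\"offler, and M.~Struijs.
Approximating $(k,\ell)$-center clustering for curves.
In \emph{Proc. SODA}, 2019. arXiv:1805.01547.

\bibitem{BDS20}
K.~Buchin, A.~Driemel, and M.~Struijs.
On the hardness of computing an average curve.
In \emph{Proc. SWAT}, 2020. arXiv:1902.08053.

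\bibitem{CH23}
S.-W. Cheng and H.~Huang.
Curve simplification and clustering under Fr\'echet distance.
In \emph{Proc. SODA}, 2023. arXiv:2207.07809.

\bibitem{CH24}
S.-W. Cheng and H.~Huang.
Solving Fr\'echet distance problems by algebraic geometric methods.
In \emph{Proc. SODA}, 2024. arXiv:2308.14569.

\bibitem{DKS16}
A.~Driemel, A.~Krivo\v{s}ija, and C.~Sohler.
Clustering time series under the Fr\'echet distance.
In \emph{Proc. SODA}, 2016. arXiv:1512.04349.

\bibitem{FG88}
T.~Feder and D.~H. Greene.
Optimal algorithms for approximate clustering.
In \emph{Proc. STOC}, 1988.

\bibitem{GJ77}
M.~R. Garey and D.~S. Johnson.
The rectilinear Steiner tree problem is NP-complete.
\emph{SIAM J. Appl. Math.}, 32:826--834, 1977.

\bibitem{Gon85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoret. Comput. Sci.}, 38:293--306, 1985.

\bibitem{GHMS93}
L.~J. Guibas, J.~Hershberger, J.~S.~B. Mitchell, and J.~Snoeyink.
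Approximating polygons and subdivisions with minimum-link paths.
\emph{Int. J. Comput. Geom. Appl.}, 3:383--415, 1993.

\bibitem{HM85}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{J. ACM}, 32:130--136, 1985.

\bibitem{HN79}
W.-L. Hsu and G.~L. Nemhauser.
Easy and hard bottleneck location problems.
\emph{Discrete Appl. Math.}, 1:209--215, 1979.

\bibitem{II88}
H.~Imai and M.~Iri.
Polygonal approximations of a curve: formulations and algorithms.
In \emph{Computational Morphology}, pages 71--86. North-Holland, 1988.

\bibitem{JL95}
T.~Jiang and M.~Li.
On the approximation of shortest common supersequences and longest common subsequences.
\emph{SIAM J. Comput.}, 24:1122--1139, 1995.

\bibitem{KKL+19}
M.~van de Kerkhof, I.~Kostitsyna, M.~L\"offler, M.~Mirzanezhad, and C.~Wenk.
Global curve simplification.
In \emph{Proc. ESA}, 2019. arXiv:1809.10269.

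\bibitem{RU81}
K.-J. R\"aih\"a and E.~Ukkonen.
The shortest common supersequence problem over binary alphabet is NP-complete.
\emph{Theoret. Comput. Sci.}, 16:187--198, 1981.

\bibitem{TT89}
R.~Tamassia and I.~G. Tollis.
Planar grid embedding in linear time.
\emph{IEEE Trans. Circuits Syst.}, 36:1230--1234, 1989.

\end{thebibliography}

\end{document}
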